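\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\square$\par\medskip}

\title{Maximum Clique in a Disk Graph with Few Radii, One Disk at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A clique in a disk graph is a set of pairwise intersecting disks in the plane. Keil and Mondal proved that among $n$ disks with $k$ different radii, a maximum clique can be found in $O(n^{2k}(f(n)+n^2))$ time, where $f(n)$ is the cost of bipartite matching. We derive their theorem from one observation about a single disk, whose proof needs only a perpendicular bisector. The observation gives the following results.
\begin{enumerate}
\item[-] We obtain a short proof of the theorem with the same running time. It does not divide slabs into parts or compare different radius classes, and it has no case analysis or general position assumption.
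\item[-] With one further step, we lower the running time to $O(n^{k+1}(f(n)+n^2))$.
\item[-] By changing one line of the proof, we recover both theorems of Keil and Mondal on ball graphs.
\end{enumerate}
\end{abstract}

\section{Introduction}

The \emph{disk graph} of a set of disks in the plane has a vertex for each disk and an edge for each intersecting pair. A \emph{maximum clique} is a largest set of pairwise adjacent vertices. In 1990, Clark, Colbourn, and Johnson~\cite{CCJ} showed how to find one in polynomial time when all radii are equal. They list a few candidate sets, each a union of two cliques, such that some candidate contains a maximum clique. Each candidate is then solved by bipartite matching. Refinements of this method now take $O(n^{7/3+o(1)})$ time~\cite{EKM,KM}. For arbitrary radii there are approximation schemes and a subexponential algorithm~\cite{Bonamy}, but to our knowledge the complexity of the problem is still open.

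Cabello~\cite{Cabello} drew attention to the case of two radii. Keil and Mondal~\cite{KM} settled it, and indeed the case of any fixed number $k$ of radii. For each radius they guess the leftmost and rightmost disks of a maximum clique, and cut the vertical slab between the two centers along the segment that joins them. They then prove that the candidates in the $k$ upper parts intersect pairwise, and likewise for the lower parts. We know of no other proof of their theorem. Gao et al.~\cite{Gao} use the same construction in a parameterized approximation scheme, and raise the question of improving the dependence on $k$.

\subsection*{Our Contribution}

We keep the matching step of~\cite{CCJ} and the guess of extreme disks from~\cite{KM}. We replace the geometric part of the proof, which shows that a candidate set is a union of two cliques. In \emph{any} set of disks, those that intersect every disk above them form a clique, and so do those that intersect every disk below them. Thus there is nothing to prove about pairs of candidates. We only have to see that each single candidate is of one of the two kinds. As in~\cite{KM}, the centers and radii are part of the input.

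\smallskip
\textbf{Disk Graphs with $k$ Radii}: Sections~\ref{sec:pre} and~\ref{sec:main} give a complete proof of the $O(n^{2k}(f(n)+n^2))$ bound of~\cite{KM}. The only outside result used is K\H{o}nig's theorem. The later sections are applications and are not needed for this proof.

\smallskip
\textbf{Fewer Guesses}: The leftmost disks can be constructed instead of guessed, which lowers the exponent from $2k$ to $k+1$ (Section~\ref{sec:fewer}). We are not aware of an earlier such bound for $k\ge 2$.

\smallskip
\textbf{Ball Graphs with $k$ Radii}: The same proof applies to balls whose centers lie on a few planes that are perpendicular to a common plane (Section~\ref{sec:balls}).

\section{Preliminaries}\label{sec:pre}

This section fixes the notation and proves the geometric observation.

Disks are closed. We use the same letter $p$ for a disk and its center $(x_p,y_p)$, and write $r_p$ for its radius. Disks $p$ and $q$ \emph{meet} if the distance $|pq|$ between their centers is at most $r_p+r_q$. Otherwise they \emph{miss} each other. Every disk meets itself. We say that $p$ is \emph{above} $q$ if $y_p\ge y_q$, and \emph{below} $q$ if $y_p\le y_q$; at equal heights both hold.

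Let $f(n)$ be the time needed to find a maximum matching in a bipartite graph with at most $n$ vertices. We use the algorithmic form of K\H{o}nig's theorem: given a bipartite graph and a maximum matching, one can find a minimum vertex cover, and hence a maximum independent set, in linear time~\cite[Chapter~16]{Schrijver}.

\begin{lemma}\label{lem:one}
Let $a,q,b$ be disks of the same radius, not necessarily distinct, with $x_a\le x_q\le x_b$. Let $S$ be a set of disks of arbitrary radii, each of which meets both $a$ and $b$. Then $q$ meets every disk of $S$ above it, or $q$ meets every disk of $S$ below it.
\end{lemma}
\begin{proof}
Suppose that $q$ misses a disk $p\in S$ above it and a disk $p'\in S$ below it, possibly with $p=p'$. Then $|pa|\le r_p+r_q<|pq|$, and likewise $|p'a|<|p'q|$. The points strictly closer to $a$ than to $q$ form an open half-plane, which therefore contains the whole segment $pp'$. In the same way, every point of $pp'$ is strictly closer to $b$ than to $q$. But $pp'$ contains a point $z$ with $y_z=y_q$ (Figure~\ref{fig:one}), and
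\begin{equation}\label{eq:level}
|zq|=|x_z-x_q|\le\max\{|x_z-x_a|,|x_z-x_b|\}\le\max\{|za|,|zb|\}.
\end{equation}
This is a contradiction.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\draw[dashed] (-2.6,0)--(3.2,0);
\draw[thick] (0.4,1.1)--(1.6,-1.1);
\draw[dotted,thick] (-1.6,-0.7)--(1,0);
\fill (0,0) circle (1.6pt) node[above left] {$q$};
\fill (-1.6,-0.7) circle (1.6pt) node[left] {$a$};
\fill (2.4,0.7) circle (1.6pt) node[right] {$b$};
\fill (0.4,1.1) circle (1.6pt) node[right] {$p$};
\fill (1.6,-1.1) circle (1.6pt) node[right] {$p'$};
\fill (1,0) circle (1.6pt) node[above right] {$z$};
\end{tikzpicture}
\caption{A point $z$ at the height of $q$ cannot be strictly closer to both $a$ and $b$ than to $q$.}
\label{fig:one}
\end{figure}

\section{Maximum Clique in Disk Graphs with $k$ Radii}\label{sec:main}

Let the input be $n$ disks with $k\le n$ different radii. For a set $\Psi$ of disks, let $S(\Psi)$ consist of the input disks $q$ such that
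\begin{enumerate}
\item[(i)] $q$ meets every disk of $\Psi$, and
\item[(ii)] $x_a\le x_q\le x_b$ for some $a,b\in\Psi$ of the same radius as $q$, where $a=b$ is allowed.
\end{enumerate}
The algorithm goes through all sequences of $2k$ input disks, with repetitions allowed. For each sequence it takes $\Psi$ to be the set of its entries and finds a maximum clique of $S(\Psi)$. It returns the largest clique found.

To see that this is correct, let $C$ be a maximum clique of the input. For each radius occurring in $C$, put into $\Psi$ two disks of $C$ of that radius, one with a leftmost center and one with a rightmost center; they may coincide. The algorithm tries this $\Psi$, and every disk of $C$ satisfies (i) and (ii). Hence $C\subseteq S(\Psi)$. It remains to solve the problem within $S(\Psi)$.

\begin{lemma}\label{lem:two}
For every set $\Psi$ of disks, $S(\Psi)$ is a union of two cliques.
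\end{lemma}
\begin{proof}
Let $X$ consist of the disks of $S(\Psi)$ that meet every disk of $S(\Psi)$ above them. Define $Y$ in the same way with ``below''. Of any two disks, one is above the other, so $X$ and $Y$ are cliques. By (i) and (ii), Lemma~\ref{lem:one} applies to each $q\in S(\Psi)$ with $S=S(\Psi)$, and it says that $q\in X\cup Y$.
\end{proof}

For the running time, note that $S(\Psi)$, $X$ and $Y$ can be computed from their definitions in $O(n|\Psi|+n^2)=O(n^2)$ time. Join two disks of $S(\Psi)$ when they miss each other. This graph is bipartite by Lemma~\ref{lem:two}, and its independent sets are exactly the cliques of $S(\Psi)$. By K\H{o}nig's theorem, a largest one is found in $O(f(n)+n^2)$ time. There are $n^{2k}$ sequences, so we have proved the main theorem of~\cite{KM}.

\begin{theorem}[Keil and Mondal]\label{thm:main}
A maximum clique in the disk graph of $n$ given disks with $k$ different radii can be found in $O(n^{2k}(f(n)+n^2))$ time.
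\end{theorem}

\section{Maximum Clique with $k+1$ Guesses}\label{sec:fewer}

Lemma~\ref{lem:two} holds in any Cartesian coordinate system, and the disks of $\Psi$ need not come from the input. We use this freedom to construct all the left disks at once. For unit disks, it is known that one can guess a center and the center farthest from it, and then enlarge the circle they determine; see Gao et al.~\cite{Gao} and da Fonseca et al.~\cite[Lemma~8]{FFS}, the latter crediting~\cite{EKM}. The next lemma carries that idea over to several radii by starting from a smallest disk.

Given disks $s$ and $t$, choose Cartesian coordinates with $s$ at the origin and $t$ on the nonnegative $x$-axis. If the two centers coincide, keep the directions of the original axes. Let $a_r$ be the disk of radius $r$ centered at $(x_t-r_t-r,\,0)$. It touches $t$ from the left.

\begin{lemma}\label{lem:left}
Let $s$ be a disk of smallest radius in a clique $C$, and let $t\in C$ maximize $|st|-r_t$. Then $t$ has a rightmost center among the disks of its radius in $C$. For each radius $r$ occurring in $C$, the disk $a_r$ meets every disk of $C$, and $x_{a_r}\le x_q$ for all $q\in C$ of radius $r$.
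\end{lemma}
\begin{proof}
Put $\rho=|st|-r_t=x_t-r_t$. The choice of $t$ gives $|sp|\le r_p+\rho$ for all $p\in C$. If $r_p=r_t$, this yields $x_p\le|sp|\le x_t$, which is the first claim. Since $s$ meets $t$, we have $\rho\le r_s\le r$, and so $|sa_r|=r-\rho$. Therefore every $p\in C$ satisfies
\[
|pa_r|\le|ps|+|sa_r|\le(r_p+\rho)+(r-\rho)=r_p+r.
\]
Finally, a disk $q\in C$ of radius $r$ meets $t$, so $x_q\ge x_t-r_t-r=x_{a_r}$.
\end{proof}

The algorithm now goes through the $n^{k+1}$ sequences $(s,t,b_2,\ldots,b_k)$ of input disks, with repetitions allowed. It works in the coordinates given by $s$ and $t$. It lets $\Psi$ consist of $t,b_2,\ldots,b_k$, together with the disk $a_r$ for each of their radii $r$. Since $|\Psi|\le2k$, a maximum clique of $S(\Psi)$ is found in $O(f(n)+n^2)$ time as before. No square roots have to be extracted: each comparison asks for the sign of a number $\alpha+\beta|st|$ with $\alpha,\beta$ rational in the input, and this is decided by squaring.

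For a maximum clique $C$, take $s$ and $t$ as in Lemma~\ref{lem:left}. Let $b_2,\ldots,b_k$ be disks of $C$ with rightmost centers, one for each radius of $C$ other than $r_t$, and fill any unused positions with $t$. By the lemma, every disk of $C$ satisfies (i) and (ii), so $C\subseteq S(\Psi)$. This gives the improved bound.

\begin{theorem}\label{thm:fewer}
A maximum clique in the disk graph of $n$ given disks with $k$ different radii can be found in $O(n^{k+1}(f(n)+n^2))$ time.
\end{theorem}

\section{Maximum Clique in Ball Graphs with $k$ Radii}\label{sec:balls}

Consider $n$ balls in $\mathbb{R}^3$ with $k$ different radii. Suppose that their centers lie on $h$ given planes, all perpendicular to a plane $\Pi$. This includes the case of $h$ parallel planes. Let $y_p$ be the signed height of a point $p$ over $\Pi$, and let $\bar p$ be its orthogonal projection onto $\Pi$.

Lemma~\ref{lem:one} remains true for balls if the hypothesis $x_a\le x_q\le x_b$ is replaced by ``$\bar q$ lies on the segment $\bar a\bar b$''. In the proof, the half-plane becomes a half-space, and \eqref{eq:level} becomes
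\[
|zq|=|\bar z\bar q|\le\max\{|\bar z\bar a|,|\bar z\bar b|\}\le\max\{|za|,|zb|\},
\]
where the first inequality holds because the distance from $\bar z$ is a convex function.

Assign each ball to one plane containing its center, and group the balls into at most $hk$ classes by plane and radius. The projections of the centers in a class lie on a line. In condition (ii), require that $a,b\in\Psi$ belong to the class of $q$ and that $\bar q$ lie on $\bar a\bar b$. Lemma~\ref{lem:two} then holds with the same proof. A clique $C$ is contained in $S(\Psi)$ when $\Psi$ consists of a first and a last ball of $C$, along this line, from each class that occurs in $C$. It therefore suffices to try $n^{2hk}$ sequences, each in $O(f(n)+n^2+hkn)$ time. Since $k\le n$, both ball theorems of~\cite{KM} follow.

\begin{theorem}[Keil and Mondal]
Suppose that $n$ given balls in $\mathbb{R}^3$ have $k$ different radii, and that their centers lie on $h$ given planes perpendicular to a common plane. Then a maximum clique in their intersection graph can be found in $O(n^{2hk}(f(n)+n^2h))$ time.
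\end{theorem}

\section{Conclusion}

We close by comparing the two proofs and noting what remains open.

\subsection{Why the Slabs Need Not Be Cut}

Keil and Mondal define their two sets by position, above or below $k$ segments. These sets cover the candidates by definition, and the work lies in showing that they are cliques. Their Lemma~2.1 follows a ray to the boundary of an upper slab, and treats an exit through the base, an exit through a side, and a degenerate slab separately. Their Lemma~3.1 then compares disks from two slabs, according to their radii and heights. Balls take four more lemmas.

Our two sets are cliques by definition, and we show that they cover the candidates. This is a statement about one disk $q$ and the two guessed disks of its own radius. The other guesses play no role in it, and it does not matter on which side of the segment $ab$ the center of $q$ lies. For this reason the cut and its case distinctions disappear, and the third dimension requires no new lemma. We have not revisited the separate result of~\cite{KM} on range queries.

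\subsection{Questions for Future Research}

Lemma~\ref{lem:left} constructs the left disks for all radii from two guesses, but we still guess one right disk per radius. Can the exponent be made $o(k)$, and is the problem fixed-parameter tractable in $k$? Our results do not settle the complexity of the problem for arbitrary radii.

\end{document}
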